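# Möbius disjointness for horocycle flows in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a bilinear sum criterion for cancellation of the Möbius function against sequences with sparse support. Combining it with effective joinings on a compact quotient, we show that μ is disjoint, in the ratio sense, from every Haar generic horocycle orbit on a $\mathbb Z^d$ cover of a compact arithmetic surface. The same holds for orbits of zero drift on any amenable cover.

## 1. Introduction

The subject of this note is Sarnak's disjointness problem [Sa] for flows with an infinite invariant measure. In its usual form the conjecture predicts that
$$\sum_{n\le N}\mu(n)f(T^nx)=o(N)\tag{1.1}$$
for continuous $f$, whenever $T$ is a zero entropy map of a compact space. Bourgain, Sarnak and Ziegler [B-S-Z] proved this for horocycle flows on $\Gamma\backslash SL_2(\mathbb R)$ with $\Gamma$ a lattice. Their theorem has been extended to smooth time changes ([F-F], [K-L-U]). For cocompact arithmetic lattices and for $SL_2(\mathbb Z)$, Forni, Kanigowski and Radziwiłł [F-K-R] proved equidistribution along products of two primes.

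All of these results concern finite volume. In infinite volume an orbit typically spends only $o(N)$ of its first $N$ steps in a given compact set, and (1.1) is then trivial for compactly supported $f$. The real question, as in Hopf's ratio theorem, is whether $\mu$ cancels over the visits that do occur. We know of no earlier result of this kind for prescribed horocycle orbits.

Let $G=SL_2(\mathbb R)$ and
$$u^t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a_T=\begin{pmatrix}T^{1/2}&0\\0&T^{-1/2}\end{pmatrix},\qquad\text{so that}\quad a_Tu^ta_T^{-1}=u^{Tt}.$$
Fix a cocompact arithmetic lattice $\Gamma_0\le G$ and a subgroup $\Gamma\le\Gamma_0$ containing $-I$. Then $X=\Gamma\backslash G$ covers $X_0=\Gamma_0\backslash G$. Distances come from a left invariant Riemannian metric on $G$. We say that $x\in X$ has *zero drift* if $\operatorname{dist}(xa_T,x)=o(\log T)$ as $T\to\infty$. Write
$$V(N,K)=\#\{n\le N: xu^n\in K\}.$$

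**Theorem 1.** *Suppose that $\Gamma$ is normal in $\Gamma_0$ with amenable quotient, and that $x\in X$ has zero drift. Let $f\in C_c(X)$ be nonzero and let $K$ be a compact neighborhood of its support. Then $V(N,K)=N^{1-o(1)}$ and*
$$\sum_{n\le N}\mu(n)f(xu^n)=o\big(V(N,K)\big).\tag{1.2}$$
*The same is true for the Liouville function $\lambda$.*

**Note 1.** The main example is a $\mathbb Z^d$ cover of a compact arithmetic surface, such as the homology cover of the Klein quartic. Here the typical order of $V(N,K)$ is $N/(\log N)^{d/2}$ [L-S]. Sarig and Schapira [S-S] showed that zero drift characterizes the Haar generic points. These are the points at which the ratio ergodic theorem for the flow holds for all functions in $C_c(X)$. So (1.2) holds at every generic point. At such a point we also get, for $f,g\in C_c(X)$ with $g\ge0$ and $g\ne0$, and for either sign,
$$\sum_{\substack{n\le N\\ \lambda(n)=\pm1}}f(xu^n)\Big/\sum_{n\le N}g(xu^n)\longrightarrow\frac12\int_X f\Big/\int_X g.\tag{1.3}$$

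Theorem 1 comes from an inequality that is valid for every cover and every orbit.

**Theorem 2.** *There is $c=c(\Gamma_0)>0$ such that the following holds for every $\Gamma$ as above. Let $f,g\in C_c(X)$, with $g\ge0$ and $|f|<g$ on the support of $f$, and let $0<\varepsilon<1$. Then for $N\ge N_0(f,g,\varepsilon)$ and all $x\in X$,*
$$\Big|\sum_{n\le N}\mu(n)f(xu^n)\Big|\le\varepsilon\sum_{n\le N}g(xu^n)+N^{1-c\varepsilon^4}.\tag{1.4}$$
*The same is true for $\lambda$.*

The standard route to (1.1) is the criterion of [Ka] and [B-S-Z], which goes back to Daboussi. It compares $f(xu^{pm})$ with $f(xu^{qm})$ for fixed primes $p\neq q$. For a sequence of density zero its diagonal terms exceed the trivial bound, so the primes must grow with $N$. We use a variant which also separates off the slowly varying part of the sequence. For an integer $H\ge1$ and a function $F$ on $\mathbb Z$, put
$$F^\flat(n)=\frac1H\sum_{h=1}^HF(n-h),\qquad F^\sharp=F-F^\flat .$$

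**Theorem 3.** *Let $0<\theta\le1/10$ and $0<\varepsilon<1$, let $N\geq N_0(\theta,\varepsilon)$, and set $H=\lfloor N^\theta\rfloor$. Let $F,w$ be functions on $\mathbb Z$ with $|F|\le w\le1$. Assume that*
$$\Big|\sum_{m\le N/\ell}w^\sharp(\ell m)\Big|\le N^{1-\theta}\tag{1.5}$$
*for all integers $1\le \ell\le N^\theta$, and that*
$$\Big|\sum_{m\le N/q}F^\sharp(pm)\overline{F^\sharp(qm)}\Big|\le\frac{N^{1-\theta}}q\tag{1.6}$$
*for all primes $p<q\le\min(2p,N^\theta)$. Then, with $c=c(\theta)>0$,*
$$\Big|\sum_{n\le N}\mu(n)F(n)\Big|\le\varepsilon\sum_{n\le N}w(n)+N^{1-c\varepsilon^4},$$
*and likewise for $\lambda$.*

**Note 2.** Pan [P] has classified joinings of horocycle flows on $\mathbb Z$ and $\mathbb Z^2$ covers, but (1.6) needs a power saving. We obtain one without studying joinings of $X$. After a short average along the flow, the square of the observable is bounded by its sum over the fibers of the covering. That sum lives on the compact space $X_0\times X_0$. Its mean is an $L^2$ norm on $X\times X$, which can be estimated without a spectral gap.

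Theorem 3 is proved in Section 2. Section 3 supplies the equidistribution on $X_0\times X_0$, and Section 4 lifts it to $X$ and proves Theorem 2. In Section 5 we count visits on amenable covers and deduce Theorem 1.

## Section 2. A bilinear criterion for sparse sequences

We prove Theorem 3 for $\mu$; the argument for $\lambda$ is identical. Put $W=\sum_{n\le N}w(n)$.

For $F^\flat$ we use a theorem of Matomäki and Radziwiłł [M-R, Theorem 1.7]. Let $\chi:\mathbb N\to[-1,1]$ be multiplicative, $2\le H\le Y^{1/2}$ and $0<\delta<1/1000$. Then, with $o(1)\to0$ as $H\to\infty$,
$$\Big|\frac1H\sum_{h=1}^H\chi(k+h)-\frac1Y\sum_{Y<n\le2Y}\chi(n)\Big|\le\delta+o(1)\tag{2.1}$$
for all but $O\big(Y(H^{-\delta/15}+Y^{-\delta^4/10^{16}})\big)$ integers $k\in[Y,2Y]$.

Apply this with $\chi=\mu$, $\delta=\varepsilon/2000$ and dyadic $Y\in[N^{1/2},N]$. The long average is $o(1)$ by the prime number theorem. Since
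$$\sum_{n\le N}\mu(n)F^\flat(n)=\sum_{k\le N}F(k)\,\frac1H\sum_{h=1}^H\mu(k+h)+O(H),$$
we find, with an absolute $c_1>0$,
$$\Big|\sum_{n\le N}\mu(n)F^\flat(n)\Big|\le\frac\varepsilon2W+O\big(N^{1-c_1\theta\varepsilon^4}\big).\tag{2.2}$$

We turn to $F^\sharp$. Let $Q=N^{\theta/4}$ and $P=Q^\eta$, where $\eta\in(0,1)$ is chosen below. Let $\mathcal P$ be the set of primes in $(P,Q]$, and let $\omega(n)$ be the number of $p\in\mathcal P$ dividing $n$.

First consider the $n$ with $\omega(n)=0$. We have $|F^\sharp|\le w+w^\flat=w^\sharp+2w^\flat$. Any $H$ consecutive integers contain $H/\ell+O(1)$ multiples of $\ell$, so
$$\sum_{n\le N,\ \ell\mid n}w^\flat(n)=\frac W\ell+O\Big(\frac NH+H\Big).$$
Together with (1.5) this gives
$$\sum_{n\le N,\ \ell\mid n}(w+w^\flat)(n)=\frac{2W}\ell+O(N^{1-\theta})\qquad(\ell\le N^\theta).\tag{2.3}$$
An upper bound sieve of level $Q^2$ [I-K, Fundamental Lemma 6.3] and Mertens' theorem now yield, with absolute constants,
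$$\sum_{\substack{n\le N\\ \omega(n)=0}}|F^\sharp(n)|\ll W\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)+Q^2N^{1-\theta}\ll\eta W+N^{1-\theta/2}.\tag{2.4}$$

For the other $n$ we use Ramaré's identity
$$\mu(n)1_{\omega(n)\ge1}=-\sum_{\substack{pm=n\\ p\in\mathcal P}}\frac{\mu(m)}{\omega(m)+1}.$$
It holds unless $p^2\mid n$ for some $p\in\mathcal P$. There are $O(N/P)$ such $n\le N$, and for them both sides are bounded by $1$. Hence
$$\Big|\sum_{\substack{n\le N\\ \omega(n)\ge1}}\mu(n)F^\sharp(n)\Big|\le\sum_m\Big|\sum_{\substack{p\in\mathcal P\\ p\le N/m}}F^\sharp(pm)\Big|+O\Big(\frac NP\Big).\tag{2.5}$$
Split $\mathcal P$ into $O(\log N)$ blocks $\mathcal P\cap(L,2L]$ with $L\ge P$. By Cauchy's inequality and (1.6), one block contributes at most
$$\Big(\frac NL\Big)^{1/2}\Big(\sum_{p,q}\Big|\sum_{m\le N/\max(p,q)}F^\sharp(pm)\overline{F^\sharp(qm)}\Big|\Big)^{1/2}\ll\Big(\frac NL\Big)^{1/2}\big(N+LN^{1-\theta}\big)^{1/2}\ll NP^{-1/2}.$$
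So (2.5) is $O(N^{1-\theta\eta/8}\log N)$. Choose $\eta$ to be a small absolute multiple of $\varepsilon$, so that the first term in (2.4) contributes at most $\varepsilon W/2$. Adding (2.2), (2.4) and (2.5) proves Theorem 3.

## Section 3. Quaternions and joinings on the compact quotient

In this section constants depend only on $\Gamma_0$, and $G$ acts diagonally on $X_0\times X_0$. The first lemma is a quantitative form of the argument of [B-S-Z, Lemma 2]. The method of both lemmas below is that of [F-K-R]. We give proofs in the form we need.

**Lemma 1.** *There is $C_0>0$ with the following property. Let $p<q\le2p$ be positive integers, $R\ge2$ and $z\in X_0$. If $(z,za_{q/p})$ is within distance $\rho$ of a closed $G$-orbit of volume at most $R$, then $\rho\ge(qR)^{-C_0}$.*

**Proof.** We may assume $\rho\le1$. Write $z=\Gamma_0g$ with $g$ bounded. The nearby point is $(\Gamma_0g_1,\Gamma_0g_2)$ with $g_1=g+O(\rho)$ and $g_2=ga_{q/p}+O(\rho)$. Thus $\gamma=g_2g_1^{-1}$ is bounded and
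$$(\operatorname{tr}\gamma)^2=\frac{(p+q)^2}{pq}+O(\rho).\tag{3.1}$$
The stabilizer of the nearby point is conjugate to $\Gamma_0\cap\gamma^{-1}\Gamma_0\gamma$, which therefore has index $O(R)$ in $\Gamma_0$.

Since $\Gamma_0$ is arithmetic and cocompact, it is commensurable with the norm one group $\mathcal O^1$ of an order $\mathcal O$ in a quaternion division algebra $D$ over a totally real field $k\subset\mathbb R$. Here $D\otimes_k\mathbb R=M_2(\mathbb R)$, and $D$ is definite at the other real places. Put $\Gamma_1=\Gamma_0\cap\mathcal O^1$. Then $\Gamma_2=\Gamma_1\cap\gamma^{-1}\Gamma_1\gamma$ has index $O(R)$ in $\Gamma_1$.

Fix a free subgroup of rank two in $\Gamma_1$. It has at least $3^r$ elements of word length at most $r$. By the pigeonhole principle, $\Gamma_2$ contains $\gg3^r/R$ words of length at most $2r$. A cyclic subgroup contains at most $4r+1$ such words. Taking $r$ to be a large multiple of $\log R$, we obtain noncommuting $\beta_1,\beta_2\in\Gamma_2$ with entries of size $R^{O(1)}$.

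The elements $\beta_i'=\gamma\beta_i\gamma^{-1}\in\Gamma_1$ obey the same bound. Elements of norm one are bounded at the other real places. So all four elements have coordinates of size $R^{O(1)}$ in a fixed $\mathbb Z$-basis of $\mathcal O$.

Consider the $k$-linear equations
$$\alpha\beta_1=\beta_1'\alpha,\qquad\alpha\beta_2=\beta_2'\alpha.\tag{3.2}$$
A $2\times2$ matrix commuting with both $\beta_1$ and $\beta_2$ is scalar, so the solutions in $M_2(\mathbb R)$ are the multiples of $\gamma$. Hence there is a nonzero solution in $D$. In our basis (3.2) is an integral system of bounded size with coefficients $R^{O(1)}$. Cramer's rule gives a nonzero solution $\alpha\in\mathcal O$ with coordinates $R^{O(1)}$. We have $\alpha=s\gamma$ with $s^2=\det\alpha\ne0$.

Let $\bar\alpha$ be the quaternion conjugate, and consider the algebraic integer
$$\Delta=\det(p\alpha-q\bar\alpha)=(p+q)^2\det\alpha-pq(\operatorname{tr}\alpha)^2\in k .$$
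The elements $p\alpha$ and $q\bar\alpha$ have different determinants, so they are distinct. As $D$ is a division algebra, $\Delta\ne0$. All conjugates of $\Delta$ are at most $(qR)^{O(1)}$ in size, while (3.1) gives $|\Delta|\le(qR)^{O(1)}\rho$. The norm of $\Delta$ is a nonzero integer, and the lemma follows. ∎

We next state the theorem of Lindenstrauss, Mohammadi and Wang [L-M-W, Theorem 1.1] for the lattice $\Gamma_0\times\Gamma_0$, written for right actions. There are $A,\kappa_1>0$ and an integer $\nu\ge1$ as follows. If $R$ is large, $T\ge R^A$ and $\mathbf z\in X_0\times X_0$, then either
$$\Big|\int_0^1\varphi(\mathbf zu^ra_T^{-1})\,dr-\int\varphi\Big|\ll R^{-\kappa_1}\|\varphi\|_{C^\nu}\tag{3.3}$$
for all smooth $\varphi$, or $\mathbf z$ is within $O(R^A(\log T)^A/T)$ of a closed $G$-orbit of volume at most $R$. Here $\int\varphi$ is the Haar average.

**Lemma 2.** *There is $\kappa\in(0,1]$ such that for large $T$, positive integers $p<q\le\min(2p,T^\kappa)$, all $y\in X_0$ and all smooth $\varphi$ on $X_0\times X_0$,*
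$$\Big|\frac1T\int_0^T\varphi(yu^{pt},yu^{qt})\,dt-\int\varphi\Big|\ll T^{-\kappa}\|\varphi\|_{C^\nu}.\tag{3.4}$$

**Proof.** Put $z=ya_{pT}$, $\mathbf z=(z,za_{q/p})$ and $\varphi_1(y_1,y_2)=\varphi(y_1,y_2a_{q/p}^{-1})$. The average in (3.4) equals $\int_0^1\varphi_1(\mathbf zu^ra_{pT}^{-1})\,dr$, and $\|\varphi_1\|_{C^\nu}\ll\|\varphi\|_{C^\nu}$.

Take $\delta=\min(1,1/(4A),1/(5C_0))$, $R=T^\delta$ and $\kappa=\delta\min(1,\kappa_1)$. The second alternative above, at time $pT$, would put $\mathbf z$ within $T^{-1/2}$ of a closed orbit of volume at most $R$. This contradicts Lemma 1, because $(qR)^{-C_0}\ge T^{-2/5}$. So (3.3) holds. ∎

The case $(p,q)=(1,2)$, with $\varphi$ depending on the first variable only, contains the corresponding estimate for a single orbit in $X_0$.

## Section 4. Lifting to the cover

Let $f,g\in C_c^\infty(X)$. Implied constants may now depend on $f$ and $g$, but not on $x$. Set
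$$\theta=\frac\kappa{100\nu},\qquad H=\lfloor N^\theta\rfloor,\qquad f^\sharp(x)=f(x)-\frac1H\sum_{h=1}^Hf(xu^{-h}),$$
and define $g^\sharp$ likewise. Write $e(t)=e^{2\pi it}$. The spectral measure $\sigma_f$ is defined by $\langle f(\cdot\,u^t),f\rangle_{L^2(X)}=\int e(t\zeta)\,d\sigma_f(\zeta)$. The next lemma quantifies the classical proof that the commutation relation forces Lebesgue spectrum.

**Lemma 3.** *On $\mathbb R\setminus\{0\}$ the measure $\sigma_f$ has a density which is $O(1/|\zeta|)$. The measure $\sigma_{f^\sharp}$ has a density on $\mathbb R$ which is $O(H)$.*

**Proof.** Let $\Pi$ be the spectral projection of the flow for $(1,\infty)$. The commutation relation gives $\sigma_f((T,\infty))=\|\Pi f(\cdot\,a_T)\|^2$. The vector $f(\cdot\,a_T)$ has constant norm and is a Lipschitz function of $\log T$. Hence $\sigma_f((T,\infty))$ is Lipschitz in $\log T$. The negative axis is treated in the same way, which proves the first claim.

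The measure $\sigma_{f^\sharp}$ is $\sigma_f$ multiplied by
$$\Big|1-\frac1H\sum_{h=1}^He(-h\zeta)\Big|^2\ll\min(1,H^2\zeta^2).$$
This removes any atom at $0$ and gives the second claim. ∎

We consider an observable $\Psi$ along the orbit of a point $z\in Z$ under a flow $v^t$, up to time $T$. There are three cases, with $p,q,\ell$ as in Theorem 3.

**Case 1.** $Z=X\times X$, $\ v^t=(u^{pt},u^{qt})$, $\ \Psi=f^\sharp\otimes\overline{f^\sharp}$, $\ z=(x,x)$, $\ T=N/q$.

**Case 2.** $Z=X$, $\ v^t=u^{\ell t}$, $\ \Psi=g^\sharp$, $\ z=x$, $\ T=N/\ell$.

**Case 3.** $Z=X$, $\ v^t=u^t$, $\ \Psi=g$, $\ z=x$, $\ T=N$.

In each case $T\ge N^{1/2}$. Let $\pi:Z\to Z_0$ be the covering of $X_0\times X_0$ or of $X_0$. We give $Z$ the lift of the Haar probability measure on $Z_0$.

**Lemma 4.** *Uniformly for all real $\xi$ in Cases 1 and 2, and for $|\xi|\ge1$ in Case 3,*
$$\frac1T\int_0^T\Psi(zv^t)e(\xi t)\,dt\ll N^{-5\theta}.\tag{4.1}$$

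**Proof.** We begin with van der Corput's device, as used by Venkatesh [Ve] on compact quotients. Put $S=N^{11\theta}$ and
$$\Psi_S=\frac1S\int_0^Se(\xi s)\Psi(\cdot\,v^s)\,ds .$$
Replacing $\Psi$ by $\Psi_S$ in (4.1) changes the left side by $O(S/T)$.

We claim that
$$\|\Psi_S\|_{L^2(Z)}^2\ll H/S.\tag{4.2}$$
Indeed the left side is at most the integral of $\min(1,(S|\zeta+\xi|)^{-2})$ against the spectral measure of $\Psi$ for $v^t$. In Case 2 this measure is a dilate of $\sigma_{g^\sharp}$ by $\ell\ge1$. In Case 1 it is the convolution of a dilate of $\sigma_{f^\sharp}$ by $p$ with a measure of mass $O(1)$. By Lemma 3 its density is $O(H)$ in both cases. In Case 3 the density is bounded on $|\zeta|\ge1/2$, and the range $|\zeta|<1/2$ contributes $O(S^{-2})$. This proves (4.2).

Now define a smooth function on the compact space $Z_0$ by
$$\varphi(y)=\sum_{z'\in\pi^{-1}(y)}|\Psi_S(z')|^2 .$$
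Then $\int\varphi=\|\Psi_S\|^2_{L^2(Z)}$, and $|\Psi_S|^2\le\varphi\circ\pi$ pointwise.

To bound the derivatives of $\varphi$, let $\Phi$ be the fixed function $f\otimes\bar f$ or $g$, according to the case. Then $\Psi_S$ is a superposition, of total mass at most $4$, of right translates of $\Phi$ by elements of norm $O(SN^\theta)$. Derivatives of order $j$ of such a translate are $O((SN^\theta)^{2j})$. Each fiber of $\pi$ meets the compact support of $\Phi$ in $O(1)$ points. Right translations permute the fibers, so the same bound holds for every translate. Expanding the square gives
$$\|\varphi\|_{C^\nu}\ll(SN^\theta)^{2\nu}=N^{24\nu\theta}.$$

By Cauchy's inequality, Lemma 2 and (4.2),
$$\Big(\frac1T\int_0^T|\Psi_S(zv^t)|\,dt\Big)^2\le\frac1T\int_0^T\varphi(\pi(z)v^t)\,dt\ll\frac HS+N^{24\nu\theta-\kappa/2}\ll N^{-10\theta}.$$
Since $S/T\le N^{-5\theta}$, the lemma follows. ∎

It remains to pass to integer times. The function $\psi(t)=\Psi(zv^t)$ is bounded and $\psi'\ll N^\theta$. Take $J=\lceil N^{3\theta}\rceil$ and the Fejér kernel $\mathcal K(t)=\sum_{|j|<J}(1-|j|/J)e(jt)$. It is nonnegative with mean one, and $\int_{-1/2}^{1/2}|t|\mathcal K(t)\,dt\ll(\log J)/J$. Therefore
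$$\sum_{m\le T}\psi(m)=\int_0^T\psi(t)\mathcal K(t)\,dt+O(TN^{-2\theta}\log N).$$
Expand $\mathcal K$ and apply Lemma 4. In Cases 1 and 2 we obtain
$$\sum_{m\le T}\psi(m)\ll TN^{-2\theta}\log N.\tag{4.3}$$
In Case 3 the term $j=0$ remains, and so
$$\sum_{n\le N}g(xu^n)=\int_0^Ng(xu^t)\,dt+O(N^{1-\theta}).\tag{4.4}$$

We can now prove Theorem 2. Suppose first that $f,g$ are smooth and $|f|\le g\le1$. For large $N$, (4.3) gives (1.5) and (1.6) for $F(n)=f(xu^n)$ and $w(n)=g(xu^n)$. So Theorem 3 yields (1.4). Scaling and decreasing $c$ removes the condition $g\le1$.

For continuous $f,g$ as in the theorem, the strict inequality on the support of $f$ allows us to choose $f_1,g_1\in C_c^\infty(X)$ with $|f_1|\le g_1\le g$ and $|f-f_1|\le\varepsilon g/2$. Applying the smooth case to $f_1,g_1$ and $\varepsilon/2$ completes the proof.

## Section 5. Visits on amenable covers

Assume now that $\Gamma$ is normal and that the deck group $\Lambda=\Gamma_0/\Gamma$ is amenable. We use two known facts. First, $\Gamma$ has the same critical exponent as $\Gamma_0$, namely $1$ ([Br], [Ro]). Second, $\Gamma$ is an infinite normal subgroup of a lattice, so its limit set is the whole circle. The geodesic flow on $X$ is therefore topologically mixing ([He], [Da]).

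**Lemma 5.** *If $x$ has zero drift and $O\subset X$ is open and nonempty, then $\{t\in[0,N]:xu^t\in O\}$ has measure $N^{1-o(1)}$.*

**Proof.** For $T\ge2$, a *step of size $T$* is the random move $y\mapsto yu^ra_T^{-1}$, with $r$ uniform in $[0,1/2]$. Start at $xa_N$ and take independent steps of prescribed sizes $T_1,T_2,\dots$ whose product is $N$. The end point is $xu^{Nr}$, where
$$r=r_1+\frac{r_2}{T_1}+\frac{r_3}{T_1T_2}+\cdots\in[0,1]$$
has density at most $2$. It suffices to choose the sizes so that the end point lies in $O$ with probability $N^{-o(1)}$.

For $0<\rho\le1/2$ let
$$B_\rho=\Big\{\begin{pmatrix}s&0\\b&1/s\end{pmatrix}:|s-1|<\rho,\ |b|<\rho\Big\},\qquad U_\rho=\{u^r:0<r<\tfrac12\}B_\rho .$$
Then $U_\rho$ is open in $G$, and $a_TB_\rho a_T^{-1}\subset B_\rho$ for $T\ge1$. We need two properties of steps.

*(a) Let $C\subset X$ be compact and $O_1$ open and nonempty. There is $T_0$ such that a step of any size $T\ge T_0$ from any $y\in C$ lands in $O_1$ with positive probability. This probability is bounded below when $T$ is also bounded above.*

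Choose $\rho$ and a nonempty open $O_2$ with $O_2B_\rho^{-1}\subset O_1$. By compactness there are finitely many nonempty open sets such that each $yU_\rho$ with $y\in C$ contains one of them. By mixing, $yU_\rho a_T^{-1}$ meets $O_2$ for all $y\in C$ and $T\ge T_0$. Thus $yu^ra_T^{-1}\in O_1$ for a nonempty open set of $r\in(0,1/2)$. The probability is lower semicontinuous in $(y,T)$, which gives the last assertion.

Let $o$ be the point of the hyperbolic plane fixed by $SO(2)$, and let $\Omega\subset X$ be the image of $\{h\in G:d(ho,o)<3\}$. Fix a compact $C\supset\Omega B_{1/2}^{-1}$ with $\Lambda C=X$.

*(b) For every $\eta>0$ there are two steps, with product of sizes $T_*$, that take each point of $C$ into $C$ with probability at least $T_*^{-2\eta}$.*

Since the critical exponent is $1$, there are arbitrarily large $T$ for which at least $T^{1-\eta}$ elements $\gamma\in\Gamma$ satisfy $|d(o,\gamma o)-\log T|\le1$. For each of them, the $h\in G$ with $d(ho,o)<3$ and $d(ha_T^{-1}o,\gamma o)<3$ have measure $\gg1/T$. Indeed, from each point within $1/2$ of $o$ there is an arc of admissible directions of length $\gg1/T$. These sets project to $X$ with bounded total multiplicity. Hence
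$$\operatorname{vol}(\Omega\cap\Omega a_T)\gg T^{-\eta}.$$

Independently of $T$, cover $\Omega$ by finitely many sets $\Omega_i$, so small that there are nonempty open sets $O_i'$ with $\Omega_i\subset yU_{1/2}$ for all $y\in O_i'$. For some $i$ we have $\operatorname{vol}(\Omega_i\cap\Omega a_T)\gg T^{-\eta}$. If $yu^rb\in\Omega a_T$ with $b\in B_{1/2}$, then $yu^ra_T^{-1}\in C$. By Fubini's theorem, a step of size $T$ from any $y\in O_i'$ lands in $C$ with probability $\gg T^{-\eta}$. By (a) we can precede it with a step of fixed size taking $C$ into $O_i'$ with probability $\gg1$. Taking $T$ large proves (b).

We now choose the sizes. The group $\Lambda$ acts properly and cocompactly on $X$ by isometries, and this action commutes with steps. By zero drift, $xa_N\in s_1\cdots s_jC$, where $j=o(\log N)$ and the $s_i$ lie in a fixed finite generating set. By (a), a step of one fixed size takes each $s_iC$ into $C$ with probability $\gg1$. So $j$ such steps bring $xa_N$ into $C$ with probability $N^{-o(1)}$, and their sizes have product $N^{o(1)}$.

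Let $T_0$ be given by (a) for $C$ and $O$. Repeat the pair of steps in (b) until the unused factor of $N$ lies in $[T_0,T_0T_*]$. This keeps us in $C$ with probability at least $N^{-2\eta}$. A last step, of the remaining size, lands in $O$ with probability $\gg_\eta1$. As $\eta$ is arbitrary, the lemma is proved. ∎

To deduce Theorem 1, choose a smooth $g\ge0$ supported in $K$ with $g>|f|$ on the support of $f$. Lemma 5 and (4.4) give
$$N^{1-o(1)}\le\sum_{n\le N}g(xu^n)\ll V(N,K).$$
For each fixed $\varepsilon$ the last term of (1.4) is therefore $o(V(N,K))$, and (1.2) follows.

For a generic point on a $\mathbb Z^d$ cover, (4.4) and Lemma 5 show that sums over integer times have the same ratio limits as the integrals. This holds first for smooth functions, and then for continuous ones by approximation. Writing the condition $\lambda(n)=\pm1$ as $(1\pm\lambda(n))/2$ and applying Theorem 1 gives (1.3).

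## Section 6. Concluding remarks

Theorem 2 also applies to orbits with nonzero drift and to thin subgroups of $\Gamma_0$. If $\sum_{n\le N}g(xu^n)\ge N^{1-\eta}$ for all large $N$, it gives
$$\limsup_{N\to\infty}\ \Big|\sum_{n\le N}\mu(n)f(xu^n)\Big|\Big/\sum_{n\le N}g(xu^n)\ll_{\Gamma_0}\eta^{1/4}.$$
We do not prove that the limit is zero for fixed $\eta>0$, and we obtain nothing about prime times.

Arithmeticity enters only through Lemma 2. Theorems 1 and 2 therefore hold for any cocompact lattice for which (3.4) is available.
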